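\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fn}{\mathbb{F}^n}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[A determinant proof of the duality principle]{A determinant proof of the duality principle for Osserman algebraic curvature tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nikolayevsky and Raki\'c proved that Jordan-Osserman algebraic curvature tensors satisfy the duality principle, and that among semisimple tensors this principle characterises the Osserman ones. We derive both theorems, in every signature and over the complex numbers, from the formula for the derivative of the determinant at a diagonal matrix.
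\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $\F$ be $\mathbb{R}$ or $\mathbb{C}$, and equip $\Fn$ with a non-degenerate symmetric bilinear form $\ip{\cdot}{\cdot}$, of any signature if $\F=\mathbb{R}$. We write $\|X\|^2=\ip{X}{X}$ and call $X$ \emph{non-null} when $\|X\|^2\ne0$.

An \emph{algebraic curvature tensor} is a trilinear map $(X,Y,Z)\mapsto\cR(X,Y)Z$ from $(\Fn)^3$ to $\Fn$ which is skew-symmetric in $X,Y$, obeys the first Bianchi identity, and satisfies $\ip{\cR(X,Y)Z}{V}=\ip{\cR(Z,V)X}{Y}$. Its \emph{Jacobi operators} $\cR_X\colon Y\mapsto\cR(Y,X)X$ are self-adjoint, depend quadratically on $X$, and are related to one another by
\begin{equation}\label{eq:sym}
\ip{\cR_XY}{Y}=\ip{\cR_YX}{X}.
\end{equation}

\begin{definition}\label{d:oss}
The tensor $\cR$ is \emph{Osserman} if $\det(\cR_X-t\,\id)$ is a polynomial in $t$ and $\|X\|^2$. It is \emph{Jordan-Osserman} if, in addition, the number and the sizes of the Jordan blocks of $\cR_X$ over $\mathbb{C}$ do not depend on the non-null vector $X\in\Fn$.
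\end{definition}

By homogeneity, the Osserman condition says that the coefficient of each $t^j$ in $\det(\cR_X-t\,\id)$ is a constant multiple of $\|X\|^{2(n-j)}$. Equivalently, the characteristic polynomial of the normalised operator
\[
N_X=\|X\|^{-2}\cR_X
\]
is independent of the non-null vector $X$. Since the condition consists of polynomial identities, it is enough to check it on a nonempty open set.

The terminology goes back to Osserman's conjecture \cite{O} that a Riemannian manifold whose Jacobi operators have constant spectrum on the unit tangent bundle is locally two-point homogeneous. Raki\'c \cite{R} found that for an Osserman tensor in Riemannian signature, the relation ``$Y$ is an eigenvector of $\cR_X$'' is symmetric. This fact is an ingredient in the proof of the conjecture for $n\ne8,16$ \cite{N}. Its indefinite versions were developed by Andreji\'c and Raki\'c \cite{AR1,AR2}. The Riemannian converse is due to Brozos-V\'azquez and Merino \cite{BM} for $n\le4$, and to Nikolayevsky and Raki\'c \cite{NR1} in general.

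The purpose of this note is to give a short proof of the two theorems of Nikolayevsky and Raki\'c \cite{NR2}, which extend these results to arbitrary signature and to $\F=\mathbb{C}$.

\begin{definition}\label{d:dua}
The tensor $\cR$ satisfies the \emph{duality principle} if $\cR_YX\in\F X$ whenever $X$ is non-null and $Y$ is an eigenvector of $\cR_X$. The vector $Y$ may be null.
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{NR2}}]\label{t:jor}
The duality principle holds for every Jordan-Osserman algebraic curvature tensor on $\Fn$.
\end{theorem}

An example of Andreji\'c and Luki\'c \cite{AL1} shows that the Osserman condition alone would not suffice here. It is, however, both necessary and sufficient in the following class.

\begin{definition}\label{d:semis}
The tensor $\cR$ is \emph{semisimple} if $\cR_X$ is diagonalisable over $\F$ for all $X$ in some nonempty open subset of $\Fn$.
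\end{definition}

\begin{theorem}[{\cite[Theorem~2]{NR2}}]\label{t:rdp}
For a semisimple algebraic curvature tensor on $\Fn$, the duality principle is equivalent to the Osserman condition.
\end{theorem}

The proof in \cite{NR2} has two main ingredients. An analysis of invariant factors over a field of rational functions shows that the Jordan type of $\cR_X$ is locally constant on an open dense set. Perturbation theory then provides smooth families of eigenvalues and eigenvectors on that set, which are differentiated. Our proof needs neither ingredient. We differentiate a Gram determinant of \emph{fixed} vectors, which is a polynomial, and both theorems follow from the resulting identity \eqref{eq:det}.

Several ideas are borrowed. Differentiating \eqref{eq:sym} to produce $\cR_YX$, extending polynomial identities from an open set, and reducing one half of Theorem~\ref{t:rdp} to Theorem~\ref{t:jor} all come from \cite{NR1,NR2}. Lemma~\ref{l:det} is a special case of Jacobi's formula for the derivative of a determinant. Its use in Theorem~\ref{t:jor} adapts the classical bordered minor argument for matrices of bounded rank (see Flanders \cite{F}). The closest precedent for its use in Theorem~\ref{t:rdp} is \cite[Lemma~1]{AL2}, where the duality relations are summed over an eigenbasis to show, in Riemannian signature, that the trace of $N_X$ is constant.

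\section{Proofs of the Theorems}
\label{s:proofs}

Given an algebraic curvature tensor $\cR$ and a scalar $c\in\F$, put
\[
A_Z=\cR_Z-c\|Z\|^2\,\id,\qquad Z\in\Fn.
\]
These operators are self-adjoint, and $\ip{A_ZE}{E}=\ip{A_EZ}{Z}$ by \eqref{eq:sym}. For fixed vectors $E_1,\dots,E_m\in\Fn$, let $G(Z)$ be the $m\times m$ matrix with the entries $\ip{A_ZE_i}{E_j}$.

\begin{lemma}\label{l:det}
If $G(X)=\diag(b_1,\dots,b_m)$, then for all $T\in\Fn$,
\begin{equation}\label{eq:det}
d(\det G)_{X}(T)=2\sum_{i=1}^m\Big(\prod_{j\ne i}b_j\Big)\ip{A_{E_i}X}{T}.
\end{equation}
\end{lemma}

\begin{proof}
Apart from the product of the diagonal entries, every term in the expansion of $\det G$ has at least two off-diagonal factors. They vanish at $X$, so such a term has zero differential at $X$. The product of the diagonal entries is $\prod_i\ip{A_{E_i}Z}{Z}$, and the product rule gives \eqref{eq:det}.
\end{proof}

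To apply the lemma, recall that every symmetric bilinear form on a finite-dimensional space over $\F$, degenerate or not, has an orthogonal basis. In particular, the \emph{form} $\ip{A_X\,\cdot}{\cdot}$ can be diagonalised even when the \emph{operator} $A_X$ cannot.

\begin{proof}[Proof of Theorem~\ref{t:jor}]
Let $X$ be non-null, let $Y$ be an eigenvector of $\cR_X$, and choose $c$ so that $A_XY=0$. Put $r=\rk A_X$.

We first check that $\rk A_Z=r$ for $Z$ near $X$. As $\cR$ is Osserman, the set $\Lambda$ of complex eigenvalues of $N_Z$ does not depend on $Z$, and $c\in\Lambda$. The number of Jordan blocks of $\cR_Z$ is $\sum_{\lambda\in\Lambda}\big(n-\rk(N_Z-\lambda\,\id)\big)$. Near $X$, none of these ranks is smaller than at $X$, because a nonzero minor stays nonzero. Their sum is constant by hypothesis, so each of them is constant near $X$.

The form $\ip{A_X\,\cdot}{\cdot}$ has rank $r$, so there are vectors $E_1,\dots,E_r$, orthogonal with respect to it, with $b_i=\ip{A_XE_i}{E_i}\ne0$. Take $m=r+1$ and $E_{r+1}=Y$. Then $G(X)=\diag(b_1,\dots,b_r,0)$. For $Z$ near $X$ we have $\rk G(Z)\le\rk A_Z=r$, and hence $\det G(Z)=0$. Thus \eqref{eq:det} reads
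\[
0=2\,b_1\cdots b_r\,\ip{A_YX}{T}\qquad\text{for all }T\in\Fn,
\]
the product being $1$ if $r=0$. Therefore $A_YX=0$, that is, $\cR_YX=c\|Y\|^2X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rdp}]
Since $\cR$ is semisimple, there is a nonempty connected open set $U$ of non-null vectors whose Jacobi operators are diagonalisable over $\F$.

Assume that $\cR$ is Osserman, and let $c$ be a root, of multiplicity $k$, of the common characteristic polynomial of the operators $N_Z$. By diagonalisability on $U$, we have $c\in\F$ and $\rk A_Z=n-k$ for $Z\in U$. The minors of $A_Z$ of order $n-k+1$ are polynomials in $Z$ which vanish on $U$, hence everywhere. So $\dim\ker A_Z\ge k$ for all $Z$. As this holds for each root, $\cR_Z$ is diagonalisable for every non-null $Z$. Thus $\cR$ is Jordan-Osserman, and Theorem~\ref{t:jor} applies.

Now assume the duality principle. Fix any $c\in\F$ and consider on $U$ the function
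\[
\varphi(Z)=\det(N_Z-c\,\id)=\|Z\|^{-2n}\det A_Z.
\]
Let $X\in U$. The eigenspaces of the self-adjoint operator $\cR_X$ are mutually orthogonal and span $\Fn$. Choosing an orthogonal basis in each of them gives an orthogonal eigenbasis $E_1,\dots,E_n$ of $\cR_X$. For these vectors $G(X)$ is diagonal, and $\det G(Z)=\kappa\det A_Z$ for all $Z$, where $\kappa=\det(\ip{E_i}{E_j})\ne0$. By duality each $A_{E_i}X$ is a multiple of $X$, so \eqref{eq:det} shows that the differential of $\det A_Z$ at $X$ vanishes on $X^\perp$. The same is true of $\|Z\|^2$, and hence of $\varphi$. Moreover, $d\varphi_X(X)=0$, because $\varphi$ is homogeneous of degree zero. Since $\Fn=\F X\oplus X^\perp$, we get $d\varphi_X=0$.

Hence $\varphi$ is constant on $U$. As $c$ was arbitrary, the characteristic polynomial of $N_Z$ is constant on $U$, and so $\cR$ is Osserman by the observation following Definition~\ref{d:oss}.
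\end{proof}

\end{document}
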